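\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}(F_n)}
\newcommand{\IA}{\mathrm{IA}_n}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Nielsen dynamics on generating tuples of Lie groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected solvable Lie group, and let $n\geq 3$ exceed the least number of topological generators of $G$. We prove that every $n$-tuple which generates a dense subgroup of $G$ has a dense $\Aut$-orbit in $G^n$. This is the analogue for Lie groups of Dunwoody's theorem on finite solvable groups, and the bound on $n$ is sharp. More generally, in any connected Lie group the orbit closure of such a tuple is pulled back from the semisimple quotient, provided the tuple is redundant in that quotient.
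\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F_n$ be the free group of rank $n\geq 3$ and let $G$ be a topological group. The group $\Aut$ acts on $\mathrm{Hom}(F_n,G)=G^n$ by Nielsen transformations. We say that a tuple \emph{generates} $G$ if its entries generate a dense subgroup, and we write $d(G)$ for the least length of a generating tuple. An $n$-tuple is \emph{redundant} if its orbit contains a tuple of which $n-1$ entries already generate $G$. Only generating tuples can have a dense orbit, and a basic problem is to decide when all of them do. The surveys \cite{Lu} and \cite{Ge2} discuss this problem and its measurable version. For finite groups it asks whether the action on generating tuples is transitive. This is Wiegold's conjecture when $G$ is simple, and a theorem of Dunwoody \cite{Du} when $G$ is solvable and $n>d(G)$.

For Lie groups, most results concern compact or simple groups. The action on $G^n$ is ergodic when $G$ is compact and connected (Goldman \cite{Go} for $\mathrm{SU}(2)$, Gelander \cite{Ge1} in general). For simple groups, Gelander and Minsky \cite{GM} showed that the action on redundant tuples is minimal and ergodic. Redundancy matters here: Minsky \cite{Mi} found generating tuples of $\mathrm{PSL}(2,\C)$ whose characters lie in a domain of discontinuity. Dense orbits for $G=\R^k$ were characterized by Dani and Raghavan \cite{DR}. For amenable groups, Cohen and Vigdorovich \cite{CV2} proved that all sufficiently long generating tuples are redundant. We solve the problem for connected solvable Lie groups in the whole range of Dunwoody's theorem.

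\begin{theorem}\label{solvable}
Let $G$ be a connected solvable Lie group and let $n\geq 3$ satisfy $n>d(G)$. Then every generating $n$-tuple has a dense $\Aut$-orbit in $G^n$.
\end{theorem}

For every $n\geq 3$ there is a connected solvable group with $d(G)=n$ and no dense orbit in $G^n$ (Section \ref{critical}). Theorem \ref{solvable} is a special case of our main result, which allows a semisimple quotient.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group, let $S$ be its quotient by the solvable radical, and let $n\geq 3$ satisfy $n>d(G)$. Let $x\in G^n$ be a generating tuple whose image $s\in S^n$ is redundant. Then the orbit closure of $x$ is the full preimage of the orbit closure of $s$.
\end{theorem}

Dunwoody's theorem says in particular that generating tuples are redundant, and this is false for solvable Lie groups. For instance, let $x$ be a basis of the dense subgroup $\Z[\sqrt2]^k$ of $\R^k$, where $k\geq 2$, so that $n=2k>d(\R^k)=k+1$. A nonzero homomorphism $\Z[\sqrt2]^k\to\Z$ is the trace of a $\mathbb{Q}(\sqrt2)$-linear form, and this form maps the kernel of the homomorphism onto a discrete subgroup of $\R$. So $x$ is not redundant. One must therefore pass to limits. The difficulty is that a sequence of tuples which converges in a quotient of $G$ may leave every compact subset of $G^n$.

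We fiber $G^n$ over the tuples of the abelianization of $G$, and we let the Torelli group $\IA$, the kernel of $\Aut\to\mathrm{GL}(n,\Z)$, act in the fibers. This division into a linear action on a base and a Torelli action on fibers was used by Ghazouani \cite{Gh1,Gh2} for representations of surface groups in $\mathrm{Aff}(\C)$. The proof has three steps.

\begin{itemize}
\item In the base, every generating tuple has a dense orbit (Section \ref{base}).
\item Over a generic point of the base, $\IA$ has dense orbits (Section \ref{fiber}).
\item The previous step can be made uniform over all nearby fibers, although these are not compact (Section \ref{proof}). Divergence in a fiber is controlled by a group of symmetries commuting with $\IA$, and by the linear action of $\IA$ on twisted cocycles.
\end{itemize}

We use the following notation.

\begin{itemize}
\item $G$ is a connected Lie group, $R$ is its solvable radical and $N$ is the closure of $[G,G]$. The integer $n$ is at least $3$.
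\item $S=G/R$, $A=G/N\simeq\R^k\times\mathbb{T}^l$ and $P=N\cap R$. Since $S$ is perfect, $G/P=A\times S$.
\item $p:G^n\to A^n$ is the projection. Its fibers are $\IA$-invariant.
\item $x\cdot\varphi$ is the image of $x\in G^n$ under $\varphi\in\Aut$, and $x^{(i)}$ is the $(n-1)$-tuple obtained from $x$ by deleting $x_i$.
\end{itemize}

\section{Generating tuples.}\label{generating}

\subsection{Nielsen moves.}

\begin{definition}
A tuple $x\in G^n$ is \emph{abundant} if $x^{(i)}$ generates $G$ for every $i$.
\end{definition}

The following observation goes back to \cite{Ge1}. It can be applied repeatedly, because orbit closures are invariant.

\begin{lemma}\label{move}
Assume that $x^{(i)}$ generates $G$, and let $x'$ differ from $x$ only in the $i$-th entry. Then $x'$ is in the closure of $x\cdot\Aut$. If $x'_i\in Nx_i$, then $x'$ is in the closure of $x\cdot\IA$.
\end{lemma}

\begin{proof}
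Multiplying $x_i$ by a word in the other entries is a Nielsen transformation, and it belongs to $\IA$ if the word is a product of commutators. The values of all words are dense in $G$, and those of products of commutators are dense in $N$.
\end{proof}

We need one fact about the semisimple group $S$ and its Lie algebra $\mathfrak{s}$.

\begin{theorem}[{\cite[Theorem 2.1]{BG}}]\label{BG}
There is a neighbourhood of $0$ in $\mathfrak{s}$ such that, whenever $X_1,\dots,X_m$ lie in it and generate the Lie algebra $\mathfrak{s}$, the elements $\exp X_1,\dots,\exp X_m$ generate a dense subgroup of $S$.
\end{theorem}

Every dense subgroup contains such elements, so the generating tuples of $S$ of a given length form an open set. We call \emph{box} a product $\Pi=\Pi_1\times\dots\times\Pi_n$ of open subsets of $S$ which consists of abundant tuples. Every abundant tuple of $S$ lies in a box. When $G$ is solvable, $S^n$ is a point and boxes can be ignored.

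Taking commutators shows that a tuple generates $A\times S$ if and only if it generates both $A$ and $S$.

\subsection{Layers.}

\begin{definition}
A \emph{layer} of $G$ is a nontrivial closed normal subgroup $M\subset P$ of one of two kinds:
\begin{enumerate}
\item a \emph{central} layer is central, and is either connected or discrete;
\item a \emph{linear} layer is a vector group on which $G$ acts irreducibly and nontrivially.
\end{enumerate}
\end{definition}

If $\dim P>0$, there is a connected layer. Indeed, the last nontrivial term of the closed derived series of the identity component of $P$ is a connected abelian normal subgroup of $G$. Its maximal torus is central in $G$. If this torus is trivial, the subgroup is a vector group, and we take a minimal nonzero invariant subspace. If $P$ is discrete and nontrivial, it is itself a central layer.

The group $\overline G=G/M$ has the same quotients $A$ and $S$ as $G$, the subgroup $P$ is replaced by $P/M$, and $d(\overline G)\leq d(G)$. So one goes from $G$ to $A\times S$ by dividing out finitely many layers, and we argue by induction on their number. Central layers are compactly generated, since a discrete one is a quotient of $\pi_1(\overline G)$.

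Let $M$ be a linear layer, written additively. We denote by $Z$ the space of continuous cocycles
$$Z=\{c:\overline G\to M \ |\ c(gh)=c(g)+g\cdot c(h)\}.$$
It has finite dimension, because a cocycle defines a homomorphism $\overline G\to M\rtimes\overline G$ and is thus determined by its differential at $1$. For $b\in\overline G^m$ we set
$$\ev_b:Z\to M^m,\qquad \ev_b(c)=(c(b_1),\dots,c(b_m)).$$
The zero set of a cocycle is a closed subgroup, so $\ev_b$ is injective when $b$ generates $\overline G$.

The layer is \emph{split} if $G\to\overline G$ has a section which is a continuous homomorphism. We then identify $G$ with $M\rtimes\overline G$ and write $m$-tuples as $(z,b)$, with $z\in M^m$ and $b\in\overline G^m$. The sections are the graphs of the elements of $Z$.

\subsection{Lifting generators.}

The results of this subsection are Lie group versions of arguments of Gasch\"utz \cite{Ga}. Closely related statements are due to Abels and Noskov \cite{AN} and to Cohen and Vigdorovich \cite{CV1}. We include proofs.

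\begin{proposition}\label{lift}
Let $M$ be a layer and let $x\in G^m$ be a tuple whose image $b$ generates $\overline G$.
\begin{enumerate}
\item If $M$ is central, or is linear and not split, then $x$ generates $G$.
\item If $M$ is linear and split, then $x=(z,b)$ generates $G$ if and only if $z\notin\ev_b(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the closed subgroup generated by $x$. If $H$ contains $M$, then $H=G$. When $M$ is central, the commutator map of $G$ factors continuously through $\overline G\times\overline G$. So $H$ contains all commutators, and $H\supset N\supset M$.

Let $M$ be linear and assume $H\neq G$. It suffices to prove that $H\to\overline G$ is an isomorphism of Lie groups. The closed subgroup $H\cap M$ is normalized by the dense subgroup $HM$, hence by $G$. It is discrete by irreducibility. It is then fixed pointwise by the connected group $G$, so $H\cap M=0$.

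We claim that a sequence $h_j\in H$ whose image in $\overline G$ tends to $1$ tends to $1$ in $G$. Given this, $H\to\overline G$ is a homeomorphism onto its image. The image is then locally compact, hence closed, hence equal to $\overline G$.

The claim is proved by Zassenhaus's method of iterated commutators. Fix norms on $M$ and on the Lie algebra $\overline{\mathfrak{g}}$ of $\overline G$. Write $h_j=u_js_j$ with $u_j\in M$ and $s_j\to1$, and assume that $|u_j|\geq\varepsilon>0$ along a subsequence. Since $H$ is dense in the connected group $\overline G$, we can find $g_1,\dots,g_r\in H$ which have no common nonzero fixed vector in $M$, and such that each $\Ad(g_i)-1$ has norm at most $1/4$ on $M$ and on $\overline{\mathfrak{g}}$. Choose $0<\kappa\leq1/8$ with
$$\max_i|g_i\cdot u-u|\geq2\kappa|u|\qquad\text{for all }u\in M.$$
Write $\mathfrak{g}=M\oplus\overline{\mathfrak{g}}$ as a vector space, with the norm $\eta|u|+|X|$. For small $\eta$, each $\Ad(g_i)-1$ has norm at most $1/2$ on $\mathfrak{g}$. So $1\in G$ has a basis of neighbourhoods which are stable under all the maps $s\mapsto[g_i,s]=g_isg_i^{-1}s^{-1}$. We have
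$$[g_i,us]=u'\,[g_i,s],\qquad\text{where } u'=g_i\cdot u-[g_i,s]\cdot u.$$
For $s$ close to $1$, some $i$ gives $\kappa|u|\leq|u'|\leq|u|/2$. Iterating from $h_j$, we obtain elements $u'_js'_j\in H$ with $\kappa\varepsilon\leq|u'_j|\leq\varepsilon$ and $s'_j\to1$. They accumulate at a nonzero element of $H\cap M$, a contradiction.
\end{proof}

If $n>d(G)$, then $G$ has a generating $(n-1)$-tuple. Proposition \ref{lift} then shows that every split linear layer satisfies
\begin{equation}\label{dim}
\dim Z<(n-1)\dim M.
\end{equation}

\begin{corollary}\label{three}
\noindent
\begin{enumerate}
\item The abundant tuples form an open subset of each fiber of $p$.
\item Assume $n>d(G)$. Among the tuples whose image in $(A\times S)^n$ is abundant, the abundant tuples are dense and of full Haar measure.
\item Assume that $(x_2,x_3,\dots,x_n)$ generates $G$ and that $(t,x_3,\dots,x_n)$ generates $A\times S$. Then there are elements $u\in P$ arbitrarily close to $1$ such that $(ut,x_3,\dots,x_n)$ generates $G$.
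\end{enumerate}
\end{corollary}

\begin{proof}
All three statements hold when $P$ is trivial. By Proposition \ref{lift}, they pass from $\overline G$ to $G$ if the layer is central or not split. So let $M$ be linear and split.

For the first statement, $z\notin\ev_b(Z)$ is an open condition where $\ev_b$ is injective. For the second, (\ref{dim}) shows that the lifts of an abundant tuple of $\overline G$ which are not abundant form a union of $n$ proper subspaces of $M^n$.

For the third, we may assume by induction that $(t,x_3,\dots,x_n)$ generates $\overline G$. Write $x_i=(z_i,b_i)$. The set of $u\in M$ for which $(ut,x_3,\dots,x_n)$ does not generate $G$ is empty or an affine subspace, and we must show that it is not all of $M$. Suppose it is. Then some cocycle takes the values $z_3,\dots,z_n$ at $b_3,\dots,b_n$, and the space $Z_0$ of cocycles vanishing at $b_3,\dots,b_n$ has dimension at least $\dim M$. Evaluation at $b_2$ is injective on $Z_0$, so it maps $Z_0$ onto $M$. Hence some cocycle takes the values $z_2,\dots,z_n$ at $b_2,\dots,b_n$. This is impossible, since $(x_2,\dots,x_n)$ generates $G$.
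\end{proof}

\section{The action on $(A\times S)^n$.}\label{base}

\subsection{The abelian factor.}

If $n>d(G)$ then $n\geq k+2$, because $k$ elements do not generate $\R^k$ when $k\geq1$. For $l=0$ the second part of the next lemma is contained in \cite{DR}.

\begin{lemma}\label{abelian}
Assume $n\geq k+2$. Almost every tuple of $A^n$ is abundant, and every generating tuple has a dense $\mathrm{SL}(n,\Z)$-orbit in $A^n$.
\end{lemma}

\begin{proof}
A tuple generates $A$ if and only if no nontrivial unitary character is trivial on all its entries. Say that $w\in A^{n-2}$ \emph{spans} if no nonzero continuous homomorphism $A\to\R$ vanishes on its entries. In that case $w$ generates a cocompact subgroup, so only countably many characters are trivial on $w$. Hence $(t,w)$ generates $A$ for almost every $t$. Almost every $w$ spans because $n-2\geq k$, and this gives the first assertion.

Conversely, if $(t,w)$ generates $A$ for one value of $t$, then $w$ spans. So any entry of a generating $(n-1)$-tuple can be replaced by almost any element of $A$. Changing the entries one after the other as in Lemma \ref{move}, we see that $a\in A^n$ has a dense orbit as soon as some $a^{(i)}$ generates $A$.

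Now let $a$ be any generating tuple. Let $H$ be the closed subgroup generated by $a^{(1)}$, and let $H^0$ be its identity component. The group $H/H^0$ is discrete in $A/H^0$, so its rank is at most $k\leq n-2$. After acting on $a^{(1)}$ by $\mathrm{SL}(n-1,\Z)$, we may assume that $a_2$ has finite order in $A/H^0$. A subgroup of finite index in a dense subgroup of a connected group is dense, so $a^{(2)}$ generates $A/H^0$.

The tuple $w=(a_3,\dots,a_n)$ spans. Indeed, a homomorphism $\xi:A\to\R$ which vanishes on $w$ maps $H$ into $\Z\xi(a_2)$. So it vanishes on $H^0$, hence on $a_2$. It then maps a dense subgroup of $A$ into $\Z\xi(a_1)$, and $\xi=0$.

Consider the countably many nontrivial characters $\chi$ which are trivial on $w$. If $\chi$ is trivial on $H^0$, then $\chi(a_1+h)=\chi(a_1)\neq1$ for all $h\in H^0$. Otherwise $\chi(a_1+h)\neq1$ for almost all $h\in H^0$. So $(a_1+h,w)$ generates $A$ for some $h\in H^0$. The tuple $(a_1+h,a_2,w)$ has a dense orbit and lies in the orbit closure of $a$.
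\end{proof}

\subsection{The semisimple factor.}

\begin{lemma}\label{semisimple}
The orbit of a redundant tuple $s\in S^n$ contains an abundant tuple.
\end{lemma}

\begin{proof}
Abundance is an open condition, so it is enough to find an abundant tuple in the orbit closure. We may assume that $s^{(1)}$ generates $S$. Applying Lemma \ref{move} to the entries in order, we see that the orbit closure contains every $t$ such that $(t_1,\dots,t_{n-1})$ is close to $(s_2,\dots,s_n)$, with $t_n$ arbitrary.

Consider the pairs $(g,X)\in S\times\mathfrak{s}$ for which the vectors $\Ad(g)^jX$, $0\leq j<\dim\mathfrak{s}$, generate $\mathfrak{s}$. They form the complement of an analytic subset. Such pairs exist: take $g$ to be the exponential of a generic element of a Cartan subalgebra, and $X$ with a nonzero component in each complex root space. So they are open and dense, and we can choose $t_1$, $t_2$ and $X$ so that $(t_1,X)$ and $(t_2,X)$ are such pairs.

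Put $t_n=\exp(\varepsilon X)$ with $\varepsilon>0$ small. The tuple $t^{(n)}$ generates $S$ because it is close to $s^{(1)}$. Every other $t^{(i)}$ contains $t_n$ and one of $t_1,t_2$, and generates $S$ by Theorem \ref{BG}.
\end{proof}

\begin{proposition}\label{product}
Assume $n\geq k+2$. Let $a\in A^n$ be generating and let $s$ belong to a box $\Pi$. Then the orbit closure of $(a,s)$ contains $A^n\times\Pi$.
\end{proposition}

\begin{proof}
Let $C$ be the closure of $s\cdot\IA$. Since $S$ is perfect, Lemma \ref{move} shows that $C$ contains $\Pi$. It also shows that $C$ contains $s\cdot\nu$ for every transformation $\nu:x_i\mapsto x_ix_j^{\pm1}$. As $\IA$ is normal, $C\cdot\nu$ is the closure of the $\IA$-orbit of $s\cdot\nu$, so $C\cdot\nu\subset C$. Hence $C\cdot\varphi=C$ for every $\varphi$ in the group generated by these transformations.

For such a $\varphi$, the closure of the $\IA$-orbit of $(a,s)\cdot\varphi$ is $\{a\cdot\varphi\}\times C$. These $\varphi$ realize all of $\mathrm{SL}(n,\Z)$, and we conclude by Lemma \ref{abelian}.
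\end{proof}

\section{The action of $\IA$ on a generic fiber.}\label{fiber}

Fix an abundant tuple $a\in A^n$ and a box $\Pi$. Let $X(G)$ be the set of $x\in p^{-1}(a)$ whose image in $S^n$ belongs to $\Pi$. The image in $(A\times S)^n$ of every tuple of $X(G)$ is abundant.

\begin{proposition}\label{fiber1}
Let $x\in X(G)$, and assume that $x^{(i)}$ generates $G$ for some $i$. Then the closure of $x\cdot\IA$ contains $X(G)$.
\end{proposition}

\begin{proof}
Say $i=1$, and let $t\in X(G)$. The tuple $(t_1,x_2,\dots,x_n)$ belongs to $X(G)$, so $(t_1,x_3,\dots,x_n)$ generates $A\times S$. Corollary \ref{three} gives $t_1'\in Pt_1$, as close to $t_1$ as we wish, such that $(t'_1,x_3,\dots,x_n)$ generates $G$.

The tuple $(t'_1,x_2,\dots,x_n)$ belongs to $X(G)$, and it lies in the closure of $x\cdot\IA$ by Lemma \ref{move}. It satisfies the hypothesis of the proposition with $i=2$. We continue with the second entry, and so on. At the last step Lemma \ref{move} alone replaces $x_n$ by $t_n$. The resulting tuple is arbitrarily close to $t$.
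\end{proof}

In a split extension the hypothesis can be weakened. As in \cite{Du}, the point is that the conjugates of a nonzero element of $M$ span $M$.

\begin{proposition}\label{fiber2}
Let $M$ be a split linear layer satisfying (\ref{dim}). Let $x=(z,b)\in X(G)$, with $b$ abundant and $z\notin\ev_b(Z)$. Then the closure of $x\cdot\IA$ contains $X(G)$.
\end{proposition}

\begin{proof}
By (\ref{dim}), the image of $\ev_{b^{(n)}}$ does not contain all the factors of $M^{n-1}$. Say that it does not contain the first, so that
$$M_0=\{u\in M\ |\ (u,0,\dots,0)\in\ev_{b^{(n)}}(Z)\}$$
is a proper subspace of $M$. If $x^{(1)}$ generates $G$, Proposition \ref{fiber1} applies. Otherwise $x^{(1)}$ lies in the graph of a cocycle. Taking this graph as the copy of $\overline G$ in $G$, we have $x=(ub_1,b_2,\dots,b_n)$ with $u\neq0$.

The entries $b_2,\dots,b_n$ generate $\overline G$. So, without leaving the closure of $x\cdot\IA$, we may conjugate the first entry by any $h\in\overline G$, and multiply it on the right by any commutator of $\overline G$. The first operation gives $(h\cdot u)\,hb_1h^{-1}$, and the second turns this into $(h\cdot u)\,b_1$. By irreducibility we can choose $h$ with $h\cdot u\notin M_0$. The first $n-1$ entries of the new tuple then generate $G$ by Proposition \ref{lift}, and Proposition \ref{fiber1} applies.
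\end{proof}

\section{Proof of the main theorem.}\label{proof}

The orbit of a generating tuple need not meet any fiber of the kind studied in Section \ref{fiber}. It only comes close to them in the base. We therefore need a statement which holds on all nearby fibers.

\subsection{Nearby fibers.}

\begin{proposition}\label{uniform}
Assume $n>d(G)$. Let $y\in G^n$ be abundant and let $O$ be a neighbourhood of $y$. There is a neighbourhood $W$ of the image of $y$ in $(A\times S)^n$ such that every generating tuple of $G$ lying over $W$ belongs to $O\cdot\IA$.
\end{proposition}

\begin{proof}
If $P$ is trivial, take $W=O$. Otherwise let $M$ be a layer and let $\overline y$ be the image of $y$ in $\overline G^n$. By induction, every generating tuple over a suitable $W$ can be moved by $\IA$ so that its image in $\overline G^n$ lies in a prescribed neighbourhood of $\overline y$. So it suffices to prove the following.

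\medskip
\noindent$(\ast)$ \emph{Every generating tuple over some neighbourhood of $\overline y$ belongs to $O\cdot\IA$.}
\medskip

Put $a=p(y)$, fix a box $\Pi$ containing the image of $y$, and define $X(G)$ as in Section \ref{fiber}. By Corollary \ref{three}, we may shrink $O$ so that it is open, its closure $K$ is compact, and $K\cap p^{-1}(a)$ consists of abundant tuples of $X(G)$. The set $U=O\cdot\IA$ is open. By Proposition \ref{fiber1}, it contains every abundant tuple of $X(G)$.

We will twice use the following consequence of compactness. If $D\subset G^n$ is compact and $D\cap p^{-1}(a)\subset U$, then $D\cap p^{-1}(V)\subset U$ for some open neighbourhood $V$ of $a$.

\paragraph{A group of symmetries.} We define a group $\Theta$ acting on $G^n$.
\begin{itemize}
\item If $M$ is central, $\Theta=M^n$ acts by multiplication.
\item If $M$ is linear and not split, $\Theta=Z$. A cocycle $c$ acts through the automorphism $g\mapsto c(gM)\,g$ of $G$.
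\item If $M$ is linear and split, $\Theta=Z\rtimes\R_{>0}$. The second factor acts through the automorphisms of $M\rtimes\overline G$ which rescale $M$.
\end{itemize}
In each case the action commutes with $\IA$ and does not change the image of a tuple in $\overline G^n$. It also preserves abundance (by Proposition \ref{lift} in the central case). The group $\Theta$ is generated by a compact symmetric subset $\Theta_0$.

The part of the compact set $\Theta_0K$ lying over $a$ consists of abundant tuples of $X(G)$. So there is an open neighbourhood $V$ of $a$ with $\Theta_0(O\cap p^{-1}(V))\subset U$. Since $\Theta_0$ commutes with $\IA$ and both preserve the fibers of $p$, the open neighbourhood
$$U_V=U\cap p^{-1}(V)$$
of $y$ is invariant under $\Theta_0$, hence under $\Theta$. This proves $(\ast)$ when $M$ is central.

From now on $M$ is linear. Choose a complement $Q$ of $\ev_{\overline y}(Z)$ in $M^n$ and a norm on $Q$. Since $\ev_{\overline y}$ is injective, $Q$ is also a complement of $\ev_b(Z)$ for all $b$ near $\overline y$.

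\paragraph{The split case.} Inequality (\ref{dim}) holds. By Proposition \ref{fiber2}, the compact set of tuples $(q,\overline y)$, with $q\in Q$ and $|q|=1$, is contained in $U_V$. So $U_V$ contains all the tuples $(q,b)$ with $|q|=1$ and $b$ near $\overline y$. By Proposition \ref{lift}, every generating tuple over such a $b$ lies in the $\Theta$-orbit of one of these. This proves $(\ast)$.

\medskip
It remains to treat a linear layer which is not split. Let $\sigma$ be a continuous section of $G^n\to\overline G^n$ near $\overline y$, with $\sigma(\overline y)=y$. For $b$ near $\overline y$, each tuple $x$ over $b$ lies in the $\Theta$-orbit of $q\,\sigma(b)$ for a unique $q=q(x)\in Q$. As $\overline y^{(1)}$ generates $\overline G$, we have $\dim Z\leq(n-1)\dim M$.

\paragraph{The non-split case with $\dim Z=(n-1)\dim M$.} We can take $Q=M\times0\times\dots\times0$. So it suffices to show that $(ux_1,x_2,\dots,x_n)\in U$ for all $u\in M$ and all $x$ near $y$.

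Let $\Omega$ be an open, symmetric, relatively compact neighbourhood of $1$ in $N$ such that $(\omega x_1,x_2,\dots,x_n)\in O$ for all $\omega\in\Omega$ and all $x$ near $y$. Let $\Delta(x)$ be the commutator subgroup of the abstract group generated by $x^{(1)}$. Since $\Delta(y)$ is dense in $N$, finitely many translates $\Omega\delta$, with $\delta\in\Delta(y)$, cover the closure of $\Omega^2$. Hence $\Omega^2\subset\Omega\,\Delta(x)$ for all $x$ near $y$.

By induction, $\Omega^m\subset\Omega\,\Delta(x)$ for all $m$. As $N$ is connected, $N=\Omega\,\Delta(x)$, and taking inverses gives $N=\Delta(x)\,\Omega$. So for each $u\in M$ there is $\delta\in\Delta(x)$ with $\delta u\in\Omega$. Multiplying the first entry by $\delta$ is a move in $\IA$, and it brings the tuple into $O$.

\paragraph{The non-split case with $\dim Z<(n-1)\dim M$.} We compare $G$ with $G_0=M\rtimes\overline G$. The subgroup $M$ is a split linear layer of $G_0$ and satisfies (\ref{dim}). For $\varphi\in\IA$, define the linear map $J_\varphi(b)$ by the formula $(z,b)\cdot\varphi=(J_\varphi(b)z,\,b\cdot\varphi)$ in $G_0^n$. Then $J_\varphi(b)\circ\ev_b=\ev_{b\cdot\varphi}$, and in $G^n$ we have
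$$(z\,\sigma(b))\cdot\varphi=(J_\varphi(b)z)\,(\sigma(b)\cdot\varphi).$$
So, when $b$ and $b\cdot\varphi$ are both near $\overline y$ and $x$ lies over $b$,
$$q(x\cdot\varphi)=\alpha_\varphi(b)\,q(x)+\beta_\varphi(b).$$
Here $\alpha_\varphi(b)$ is the restriction of $J_\varphi(b)$ to $Q$, followed by the projection to $Q$ along $\ev_{b\cdot\varphi}(Z)$. Both $\alpha_\varphi$ and $\beta_\varphi$ are continuous.

Choose a compact neighbourhood $B$ of $\overline y$ over which $q$ is defined, and whose part over $a$ consists of abundant tuples of $X(\overline G)$. Let $b\in B$ lie over $a$ and let $q\in Q$ be a unit vector. By Proposition \ref{fiber2}, the $\IA$-orbit of $(q,b)$ in $G_0^n$ accumulates at $(0,\overline y)$. So there is $\varphi\in\IA$ such that
$$b\cdot\varphi\in\mathrm{int}(B)\qquad\text{and}\qquad|\alpha_\varphi(b)\,q|<1/2.$$
These conditions are open in $(b,q)$. By compactness, there are a finite set $\Phi\subset\IA$ and a neighbourhood $V'\subset V$ of $a$ such that, for every $b\in B$ over $V'$ and every unit vector $q$, they hold for some $\varphi\in\Phi$. Let $C$ bound $|\beta_\varphi(b)|$ for all $\varphi\in\Phi$ and all $b\in B$ with $b\cdot\varphi\in B$.

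Let $x$ lie over $B$ and over $V'$, with $q(x)\neq0$. Then some $x\cdot\varphi$ again lies over $B$, has the same image in $A^n$, and satisfies
$$|q(x\cdot\varphi)|\leq\tfrac12|q(x)|+C.$$
After finitely many such moves we reach the $\Theta$-orbit of a point of the compact set
$$D=\{q\,\sigma(b)\ |\ b\in B,\ |q|\leq2C+1\}.$$
By Proposition \ref{lift}, the part of $D$ over $a$ consists of abundant tuples of $X(G)$, so it lies in $U$. Shrinking $V'$, which changes neither $\Phi$ nor $C$, we get $D\cap p^{-1}(V')\subset U_V$. Since $U_V$ is invariant under $\Theta$ and $\IA$, it contains every tuple lying over $B$ and over $V'$. This proves $(\ast)$.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the orbit closure of $x$, and let $\pi:G^n\to S^n$ be the projection. By Lemma \ref{semisimple}, we may assume that $s$ lies in a box $\Pi$.

Let $y\in\pi^{-1}(\Pi)$ be abundant, let $O$ be a neighbourhood of $y$, and let $W$ be given by Proposition \ref{uniform}. By Proposition \ref{product}, some tuple in the orbit of $x$ lies over $W$. This tuple generates $G$, so the orbit of $x$ meets $O$. Hence $y\in E$.

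By Lemma \ref{abelian} and Corollary \ref{three}, abundant tuples are dense in $\pi^{-1}(\Pi)$. So $E$ contains $\pi^{-1}(\Pi)$, and in particular $\pi^{-1}(s)$. By invariance, $E$ contains the preimage of the orbit of $s$. Since $\pi$ is open, $E$ contains the preimage of the closure of this orbit. The reverse inclusion is clear.
\end{proof}

Theorem \ref{solvable} is the case where $S$ is trivial.

\section{The critical rank.}\label{critical}

We now show that the hypothesis $n>d(G)$ cannot be replaced by $n\geq d(G)$. Let $G=\C^{n-1}\rtimes\mathrm{U}(1)$, where $\mathrm{U}(1)$ acts by scalars. For a tuple with entries $x_i=(u_i,\lambda_i)$, let $\tau(x)$ be the absolute value of the determinant of the $n\times n$ matrix with rows
$$r_i=(u_i,\,1-\lambda_i).$$
This is an instance of the Reidemeister--Whitehead torsion of a generating system, studied for discrete groups by Lustig and Moriah \cite{LM}.

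\begin{proposition}
We have $d(G)=n$. The function $\tau$ is $\Aut$-invariant, and the orbit closure of a generating tuple is the level set of $\tau$ which contains it. In particular no orbit is dense.
\end{proposition}

\begin{proof}
Replacing $x_i$ by $x_ix_j$ replaces $r_i$ by $r_i+\lambda_ir_j$, and inverting $x_i$ replaces $r_i$ by $-\lambda_i^{-1}r_i$. So $\tau$ is invariant.

The columns of the matrix are the values on $x$ of $n$ linearly independent cocycles $G\to\C$. If a tuple has fewer than $n$ entries, or if $\tau(x)=0$, a nonzero cocycle vanishes on all entries, and the tuple does not generate $G$. Conversely, suppose that $\tau(x)\neq0$ and that $\lambda=(\lambda_i)$ generates $\mathrm{U}(1)$. The commutators $[x_j,x_m]$ are the translations
$$v_{jm}=(1-\lambda_m)u_j-(1-\lambda_j)u_m,$$
and they span $\C^{n-1}$. The closed subgroup generated by $x$ contains $\mathrm{U}(1)\,v_{jm}$, hence $\C v_{jm}$, so it equals $G$. Thus $d(G)=n$.

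Let $x$ be generating, and suppose first that $\lambda_i^{12}\neq1$ for all $i$. The ring $\Z[\lambda_j^{\pm1}]$ is dense in $\C$, because the rotation $\lambda_j$ preserves no line and no lattice. For distinct $i,j,m$, the group $\IA$ can add to $u_i$ any element of $\Z[\lambda_j^{\pm1}]\,v_{jm}$. So in the orbit closure we can add any element of $\C v_{jm}$. These moves act on twisted cohomology by transvections, as separating Dehn twists do in \cite{Gh1}.

Precisely, let $\delta\in\C^n$ be the last column of the matrix. The other columns form a basis of $\C^n/\C\delta$. On this space, the moves give all transvections in the direction of each coordinate vector $e_i$. Since $e_1,\dots,e_{n-1}$ is a basis of $\C^n/\C\delta$, they generate its special linear group. Inner automorphisms show that the orbit closure is also invariant under conjugation by $G$. This adds arbitrary multiples of $\delta$ to the other columns, and multiplies the determinant by any element of $\mathrm{U}(1)$. So the orbit closure contains every tuple over $\lambda$ with the same value of $\tau$.

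For an arbitrary generating $x$, Lemma \ref{abelian} shows that the points of the orbit of $\lambda$ with all $\lambda_i^{12}\neq1$ are dense in $\mathrm{U}(1)^n$. The level set of $\tau$ is a locally trivial bundle over $\mathrm{U}(1)^n\setminus\{1\}$, so the orbit is dense in it.
\end{proof}

\section{Consequences and open problems.}

\paragraph{Amenable groups.} A tuple with a dense orbit in $S^n$ is redundant, because the redundant tuples form a nonempty open set. Theorem \ref{main} therefore gives the following.

\begin{corollary}
Let $G$ be a connected Lie group and let $n>d(G)$. A tuple has a dense orbit in $G^n$ if and only if it generates $G$ and its image has a dense orbit in $S^n$.
\end{corollary}

For amenable $G$, that is, when $S$ is compact, this reduces the problem to compact semisimple groups, a case we do not treat. The measurable statement is easier, and Gelander's argument \cite{Ge1} carries over. Almost every pair generates $S$ \cite{Au}, so almost every tuple of $G^n$ is abundant by Lemma \ref{abelian} and Corollary \ref{three}. An invariant measurable function is then essentially independent of each entry. Hence the action on $G^n$ is ergodic whenever $G$ is amenable and $n>d(G)$.

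\paragraph{Affine groups.} Let $G=\mathrm{Aff}(\C^m)$, so that $S=\mathrm{PGL}(m,\C)$. Every cocycle $\mathrm{GL}(m,\C)\to\C^m$ is a coboundary, and Proposition \ref{lift} gives $d(G)=2$. For $m\geq2$, the action on the redundant tuples of $S$ is minimal \cite{GM}. So for all $n\geq3$ and $m\geq1$, the group $\Aut$ acts minimally on the generating tuples of $\mathrm{Aff}(\C^m)$ whose image in $S^n$ is redundant.

\paragraph{The redundancy hypothesis.} It cannot be removed from Theorem \ref{main}. Take $G=\R\times\mathrm{PSL}(2,\C)$, and let $x$ be a generating tuple whose image $s$ is primitive stable. By \cite{Mi}, such tuples exist and $\mathrm{Out}(F_n)$ acts properly discontinuously near the character of $s$. The orbit closure of $x$ then meets the fiber over $s$ in a finite set.

\medskip
We end with three questions.

\begin{enumerate}
\item Let $G$ be connected and solvable and let $n=d(G)$. Are torsion invariants such as $\tau$ the only obstruction to the existence of a dense orbit?
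\item In the setting of Theorem \ref{solvable}, is every ergodic invariant Radon measure on $G^n$ which is carried by generating tuples absolutely continuous?
\item What is the orbit closure of a tuple which generates a disconnected closed subgroup of a solvable Lie group?
\end{enumerate}

\end{document}
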